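\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A sharp threshold for ergodic control]{Ergodic control with super-quadratic Hamiltonians: a sharp growth threshold without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ergodic control of a dissipative diffusion in $\R^d$ when the running cost is strictly convex in the control $a$, grows at least like $|a|^s$ with $1<s<2$, and is only measurable in the state. The Hamiltonian may then be super-quadratic, and we impose no monotonicity or other structural condition on it. If $d\le 3$, or if $d\ge4$ and $s\ge 2-\frac1{d-2}$, we prove that there is exactly one optimal feedback, that every optimal process spends a positive fraction of time in every set of positive measure, and that the ergodic BSDE holds along an optimal process. The threshold is sharp. For every smaller $s$ there is a continuous cost for which each of two disjoint balls traps an optimal process, although the noise is non-degenerate. The proof replaces the usual gradient bound by a partial regularity theorem.
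\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ergodic control and ergodic BSDEs}
We consider the problem of minimizing
\begin{equation}\label{control}
J=\limsup_{T\to\infty}\frac1T\,\E\int_0^T r(X_t,\alpha_t)\,dt,\qquad dX_t=\big(b(X_t)+\alpha_t\big)dt+dW_t,
\end{equation}
over controls $\alpha$ with values in $\R^d$. Here $W$ is a $d$-dimensional Brownian motion, $b$ is dissipative, and $r$ is convex in its second argument. The Hamiltonian
\[
H(x,z)=\inf_{a\in\R^d}\big(a\cdot z+r(x,a)\big)
\]
links this problem to the ergodic BSDE with driver $H$ and to the PDE
\begin{equation}\label{pde}
\tfrac12\Delta u+b\cdot\nabla u+H(x,\nabla u)=\lambda .
\end{equation}
When \eqref{pde} has a solution with bounded gradient, the picture is classical. The minimizer in $H(x,\nabla u)$ is the only optimal feedback, and the optimal process explores the whole space.

If $r$ grows like $|a|^s$ with $s<2$, then $H$ grows like $|z|^q$ with $q=s/(s-1)>2$. Gradient bounds are then known only under a structural condition on the dependence of $H$ on $x$. This paper determines the exponents for which the classical picture survives without any such condition.

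\subsection{Related literature}
\subsubsection{Probabilistic approaches}
Ergodic BSDEs with Lipschitz drivers were studied in \cite{FHT,DHT}, and a quadratic case in \cite{LZ}. Super-quadratic BSDEs are ill-posed in general \cite{DHB}, although some Markovian ones are solvable on a finite horizon \cite{DHB,MR}. Our starting point is the paper of Jackson and Liang \cite{JL}. They solve ergodic BSDEs with drivers of arbitrary growth when, up to a perturbation which is Lipschitz in $x$, the map $z\mapsto\partial_xH(x,z)$ is monotone, and they deduce the existence of optimal controls for \eqref{control}. The convex analytic method \cite{ABG,KS} gives optimal stationary controls in great generality. For unbounded controls it does not by itself give their uniqueness or regularity.

\subsubsection{Analytical approaches}
For quadratic Hamiltonians see \cite{BF}. Super-quadratic equations and the associated control problems are treated in \cite{LL,Ich,BM,ABC}, and uniqueness of the optimal Markov control is discussed in \cite{ABC}. Gradient estimates in this regime rest on the methods of Bernstein or of Ishii and Lions \cite{LN}. They tolerate a rough additive source \cite{CG,Kong}, but need regularity in $x$ of the leading part of $H$. The estimates of \cite{CLP,DP} need no regularity in $x$, but they require super-quadratic coercivity and give only H\"older continuity. A duality approach to measurable data is developed in \cite{Kou}. On the torus, optimal stationary laws are the stochastic Mather measures of \cite{Gom}.

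\subsection{Our results}
\subsubsection{The main result}
We assume only that $r$ is Borel, strictly convex in $a$, bounded for bounded $a$, and at least $c|a|^s-C$. Theorem \ref{thm:main} states that if
\begin{equation}\label{threshold}
d\le3,\qquad\text{or}\qquad d\ge4\ \text{ and }\ s\ge2-\frac1{d-2},
\end{equation}
then
\begin{itemize}
\item \eqref{pde} has a strong solution on a connected open set of full measure;
\item the resulting feedback is optimal from every initial point, and is the only optimal feedback;
\item every optimal process spends a positive fraction of time in every set of positive measure.
\end{itemize}
For $d\ge4$, condition \eqref{threshold} reads $q\le 2+\frac1{d-3}$. So all polynomial growth is allowed up to dimension three, cubic growth in dimension four, and some super-quadratic growth in every dimension. We are not aware of an earlier result of this kind, free of structural conditions, for any $s<2$.

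\subsubsection{Discussion of the threshold}
Theorem \ref{thm:sharp} shows that \eqref{threshold} cannot be weakened. Whenever it fails, there is a Hamiltonian with continuous coefficients and leading part $-\frac12|z|^2-\kappa(x)|z|^q$ for which two disjoint balls each trap an optimal process. Thus non-degenerate noise does not force optimal processes to be irreducible. Jackson and Liang observed a trade-off between monotonicity and growth; \eqref{threshold} is the exact growth that the control problem tolerates when monotonicity is absent.

\subsubsection{Strategy of the proof}
Up to lower-order terms, approximate solutions of \eqref{pde} satisfy
\begin{equation}\label{twosided}
0\le\Delta u\le M(1+|\nabla u|^q).
\end{equation}
The obstacle to a gradient bound is a thin, steep valley in the graph of $u$. We use the second inequality to bound the width of a valley from below, and the first to convert its capacity into mass of $\Delta u$. Under \eqref{threshold}, valleys are too costly to accumulate on a hypersurface. In the counterexample, a tree of valleys accumulates on a sphere and carries the state inward.

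The sliding of paraboloids and the doubling of variables used below are borrowed from \cite{Sav,IL}. Confinement by an infinite inward slope goes back to \cite{LL}. Fractal counterexamples for double phase functionals \cite{FMM,BDS} are related in spirit, though their mechanism is different.

\subsection{Organization of the paper}
Section \ref{sec:main} states the theorems. Section \ref{sec:reg} proves partial regularity, and Section \ref{sec:control} applies it to the control problem. Section \ref{sec:sharp} contains the counterexample. The Appendix solves the approximating equations.

\subsection{Notation and conventions}
We write $\sL=\frac12\Delta+b\cdot\nabla$ and $\jx=(1+|x|^2)^{1/2}$. The open ball of radius $t$ about $x$ is $B_t(x)$, with $B_t=B_t(0)$, and $\sH^\sigma$ is Hausdorff measure. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cf\le g\le Cf$.

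Let $\sW(\Omega)=\bigcap_{p<\infty}W^{2,p}_{loc}(\Omega)\subset C^1(\Omega)$. Second-order conditions at extrema are applied to such functions through Bony's maximum principle \cite{Bony}, that is, up to a vanishing error along a sequence of nearby points. If $v(x)-v(y)-\omega(|x-y|)-\psi(x)$ has a local maximum at $x\ne y$, then moving $x$ and $y$ in opposite directions along $x-y$, and together in the orthogonal directions, gives
\begin{equation}\label{doubling}
\Delta v(x)-\Delta v(y)\le4\omega''(|x-y|)+\Delta\psi(x).
\end{equation}

\section{The main results}\label{sec:main}

\begin{assumption}\label{ass}
The data satisfy the following conditions.
\begin{enumerate}
\item (dissipativity) $b$ is Lipschitz, and $(b(x)-b(y))\cdot(x-y)\le-\delta|x-y|^2$ for some $\delta>0$.
\item (convexity) $r$ is Borel, strictly convex in $a$, and bounded on $\R^d\times B_R$ for every $R$.
\item (coercivity) $r(x,a)\ge c|a|^s-C$ for some $s\in(1,2)$.
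\end{enumerate}
\end{assumption}

Throughout, $q=s/(s-1)$. The infimum defining $H$ is attained at a unique point $\hat a(x,z)$, which is Borel and is continuous in $z$. The function $H$ is locally Lipschitz in $z$, uniformly in $x$, and
\begin{equation}\label{Hbounds}
-C_1(1+|z|^q)\le H(x,z)\le C_1-|z| .
\end{equation}

An \emph{admissible control from $x$} consists of a filtered probability space, a Brownian motion $W$, and a progressive process $\alpha$ with $\E\int_0^T|\alpha_t|^sdt<\infty$ for all $T$. Its state $X$ solves the equation in \eqref{control} with $X_0=x$. It is \emph{optimal} if it minimizes $J$ among these controls. A Borel map $\beta:\R^d\to\R^d$ is an \emph{optimal feedback from $x$} if some optimal control from $x$ satisfies $\alpha_t=\beta(X_t)$.

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{ass} and \eqref{threshold} hold. There are $\lambda\in\R$, a closed set $\Sigma$ with complement $\sR$, and $u\in\sW(\sR)$ of at most linear growth, with the following properties. Set $\alpha^*=\hat a(\cdot,\nabla u)$.
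\begin{enumerate}
\item[(i)] The function $u$ solves \eqref{pde} a.e.\ in $\sR$, the set $\sR$ is connected, and $\sH^{d-1}(\Sigma)=0$. Moreover $\Sigma$ has Hausdorff dimension at most $d-s$ if $d\le3$, and at most $1+\frac{d-3}{s-1}$ if $d\ge4$.
\item[(ii)] From every $x\in\R^d$, the optimal cost is $\lambda$ and $\alpha^*$ is an optimal feedback.
\item[(iii)] Every optimal control satisfies
\[
\lim_{T\to\infty}\frac1T\E\int_0^T1\wedge|\alpha_t-\alpha^*(X_t)|\,dt=0,\qquad
\liminf_{T\to\infty}\frac1T\E\int_0^T1_E(X_t)\,dt>0
\]
for every Borel set $E$ of positive measure. In particular, every optimal feedback equals $\alpha^*$ a.e.
\item[(iv)] From every $x\in\sR$ there is an optimal control with $\alpha_t=\alpha^*(X_t)$ along which the ergodic BSDE holds for all times:
\[
dY_t=\big(\lambda-H(X_t,Z_t)\big)dt+Z_t\cdot(\alpha_t\,dt+dW_t).
\]
Here $Y$ is continuous, and $(Y_t,Z_t)=(u,\nabla u)(X_t)$ whenever $X_t\in\sR$.
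\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sharp}
Let $d\ge4$ and $1<s<2-\frac1{d-2}$, and let $b$ be as in Assumption \ref{ass}. There is a continuous cost $r$ satisfying Assumption \ref{ass}, with Hamiltonian
\begin{equation}\label{Hex}
H(x,z)=V(x)-\tilde b(x)\cdot z-\tfrac12|z|^2-\kappa(x)|z|^q,
\end{equation}
where $V$, $\tilde b$ and $\kappa\ge0$ are bounded and continuous, and there are two disjoint closed balls with the following property. From every interior point of either ball, some optimal feedback control keeps the state in that ball forever. In particular the optimal feedback is not unique, since it may be changed arbitrarily outside the ball.
\end{thm}

\begin{remark}
A bounded Borel perturbation of $b$ can be absorbed into $r$ by translating $a$, so Theorem \ref{thm:main} also covers such weakly dissipative drifts.

We do not claim that $\Sigma$ is empty, or that the closed-loop equation is unique in law after it hits $\Sigma$. Along the uncontrolled diffusion, (i) solves the ergodic BSDE only up to the hitting time of $\Sigma$. Thus our result does not contain that of \cite{JL}, which also covers non-concave drivers and gives a bounded $Z$.
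\end{remark}

\section{Partial regularity}\label{sec:reg}

In this section and the next we assume \eqref{threshold}. Fix an exponent
\[
\sigma\in(d-s,d-1]\quad\text{if }d\le3,\qquad \sigma=1+(d-3)(q-1)\quad\text{if }d\ge4 .
\]
For $d\ge4$ we also have $d-s<\sigma\le d-1$. The first inequality follows from $q>2$, and the second is exactly \eqref{threshold}.

\subsection{Formal derivation of the a-priori estimate}
Let $d\ge4$, and suppose that a solution of \eqref{twosided} has a valley of depth $\omega$ in $B_t$. By the minimum principle the valley must leave the ball, so it has length about $t$. Its floor typically has slope $G\approx\omega/t$. At the floor we have $\Delta u\lesssim G^q$, so the gradient needs a distance $\ell\approx G^{1-q}$ to double. The valley therefore contains a tube of radius $\ell$, whose capacity is $t\ell^{d-3}$. Since $u$ is subharmonic,
\[
\int_{B_t}\Delta u\gtrsim\omega\,t\,\ell^{d-3}\approx\omega^{2-\sigma}t^{\sigma}.
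\]
As $\sigma>2$, small valleys cannot occur at points where $\int_{B_t}\Delta u=O(t^\sigma)$. This condition holds outside an $\sH^\sigma$-null set.

\subsection{Proof of the a-priori estimate}

\begin{lem}[contact points]\label{lem:abp}
Let $M,G\ge1$ and $0<\ell\le G^{1-q}$. Let $u\in\sW(B_{2\ell}(y))$ satisfy $\Delta u\le M(1+|\nabla u|^q)$ and $u\ge u(y)-2G|\cdot-y|$. Then
\[
|\{u\le u(y)+G\ell\}\cap B_\ell(y)|\ge c\,\ell^d,\qquad c=c(d,q,M).
\]
\end{lem}
\begin{proof}
The function $v(\xi)=(u(y+\ell\xi)-u(y))/(G\ell)$ satisfies $v\ge-2|\xi|$ and $\Delta v\le M(1+|\nabla v|^q)$. For $|p|\le1$, the function $v+4|\xi|^2-p\cdot\xi$ vanishes at $0$ and is positive on $\partial B_1$. So it has an interior minimum. Let $E$ be the set of all these minimum points.

On $E$ we have $v\le1$ and $|\nabla v|\le9$, and a.e.\ on $E$ we have $D^2v\ge-8I$ and $\Delta v\le C$. Thus $\xi\mapsto\nabla v+8\xi$ has bounded Jacobian on $E$, and the image of $E$ contains $B_1$. The area formula gives $|E|\ge c$.
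\end{proof}

\begin{lem}[small oscillation]\label{lem:small}
There is $\eps_0=\eps_0(d,M)>0$ with the following property. If $t\le1$, $u\in\sW(B_{2t})$ satisfies \eqref{twosided}, and $\osc_{B_t}u\le\eps_0t^{2-s}$, then $|\nabla u|\le t^{1-s}$ on $B_{t/2}$.
\end{lem}
\begin{proof}
The function $v=t^{s-2}u(t\,\cdot)$ again satisfies \eqref{twosided}. Put $\Lambda=M+d$ and $\omega(\rho)=\rho-\Lambda\rho^2$, and let $\eps_0<1/(8\Lambda)$. For $x_0\in B_{1/2}$, maximize
\[
v(x)-v(y)-\omega(|x-y|)-|x-x_0|^2\quad\text{over }|x-x_0|\le\tfrac14,\ |x-y|\le\tfrac1{4\Lambda}.
\]
A positive maximum would be interior, with $x\ne y$ and $|\nabla v(y)|\le1$. Then \eqref{doubling} would give $-2M\le-8\Lambda+2d$, which is false. Hence $v(x_0)-v(y)\le|x_0-y|$ for $y$ near $x_0$.
\end{proof}

\begin{prop}[a-priori estimate]\label{prop:eps}
For every $M\ge1$ there are $t_*\in(0,1)$ and $L<\infty$ with the following property. If $u\in\sW(B_2)$ satisfies \eqref{twosided}, $|u|\le M$, and
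\begin{equation}\label{density}
\int_{B_t}\Delta u\le Mt^\sigma\quad\text{for }t_*\le t\le1,
\end{equation}
then $|\nabla u|\le L$ on $B_{t_*}$.
\end{prop}

\begin{proof}
By adding dummy variables we may assume $d\ge3$. Fix $\beta$ with $2-s<\beta<\sigma-d+2\le1$. Let $t_*\le t\le1/(16M)$. No constant below depends on $t$ or $t_*$.

\medskip\noindent\textit{Step 1 (the far field).}
Let $N$ be the fundamental solution of $-\Delta$. The function $u+N*(1_{B_1}\Delta u)$ is harmonic in $B_1$ and bounded in $L^1(B_1)$, so its gradient is bounded on $B_{1/2}$. Set $g=u+N*(1_{B_{8t}}\Delta u)\ge u$. Summing \eqref{density} over dyadic annuli gives $|\nabla g|\le Ct^{\beta-1}$ on $B_{4t}$. Hence
\begin{equation}\label{far}
\osc_{B_{4t}}g\le Ct^\beta.
\end{equation}

\medskip\noindent\textit{Step 2 (the floor of the valley).}
Put $v=u-M|x|^2$ and $m(\rho)=\min_{\bar B_\rho}v$. For $\rho\le4t$ this minimum is attained on $\partial B_\rho$. Indeed, at an interior minimum we would have $|\nabla u|\le1$, and so $\Delta v\le2M-2dM<0$. Define
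\[
\omega=\omega(t)=m(t)-m(4t)+t,\qquad G=2\omega/t,\qquad \ell=\min\{G^{1-q},t/32\}.
\]
Call $\rho\in[t,2t]$ good if $m(\rho')\ge m(\rho)-G(\rho'-\rho)$ for all $\rho'\in[\rho,4t]$. Since $m$ is continuous and non-increasing, the rising sun lemma shows that the other radii have measure at most $\omega/G=t/2$. So there are good radii $\rho_1,\dots,\rho_k$, pairwise at least $3\ell$ apart, with $k\ge t/(12\ell)$.

Let $y_i\in\partial B_{\rho_i}$ realize $m(\rho_i)$. Then $v\ge v(y_i)-G|\cdot-y_i|$ on $B_{4t}$. Since $G\ge2$, also $u\ge u(y_i)-2G|\cdot-y_i|$ there. Lemma \ref{lem:abp} provides sets $E_i\subset B_\ell(y_i)$ with $|E_i|\ge c\ell^d$ on which
\begin{equation}\label{floor}
u\le u(y_i)+G\ell\le\min_{\bar B_t}u+4Mt^2+\omega/16 .
\end{equation}

\medskip\noindent\textit{Step 3 (capacity).}
Let $\mu$ be the average of the uniform probability measures on $E_1,\dots,E_k$. Because the radii $\rho_i$ are separated,
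\[
\sup N*\mu\le\frac Ck\sum_{j=1}^k(j\ell)^{2-d}\le
\begin{cases}Ct^{-1}\ell^{3-d},&d\ge4,\\ Ct^{-1}\log(1/\ell),&d=3.\end{cases}
\]
By \eqref{far},
\[
\max_{\bar B_t}u\le\int g\,d\mu+Ct^\beta=\int u\,d\mu+\int_{B_{8t}}(N*\mu)\,\Delta u+Ct^\beta .
\]
With \eqref{density} and \eqref{floor}, this gives
\[
\osc_{B_t}u\le\omega/16+Ct^\beta+Ct^\sigma\sup N*\mu .
\]
If $d\ge4$, then $\ell^{3-d}\le G^{\sigma-1}+Ct^{3-d}$, so the last term is at most $C\omega^{\sigma-1}+Ct^\beta$, and $\sigma-1>1$. If $d=3$, then $\ell\ge ct^{q-1}$ because $\omega\le C$, so the last term is at most $Ct^\beta$. In both cases there is $\eps>0$ such that
\begin{equation}\label{decay}
\omega(t)\le\eps\quad\Longrightarrow\quad\omega(t/4)\le\osc_{B_t}u+2t\le\tfrac18\omega(t)+C_2t^\beta .
\end{equation}

\medskip\noindent\textit{Step 4 (iteration).}
Choose $t_0\le1/(16M)$ with $C_2t_0^\beta\le\eps/2$, and let $t_j=4^{-j}t_0$. The sum $\sum_j\omega(t_j)$ telescopes and is at most $C$. So $\omega(t_{j_0})\le\eps$ for some $j_0\le C/\eps$. By \eqref{decay}, this inequality persists for $j\ge j_0$ as long as $t_j\ge t_*$. Since $\frac18<4^{-\beta}$, we obtain $\osc_{B_{t_j}}u\le Ct_j^\beta$ for these $j$.

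As $\beta>2-s$, we can fix $j\ge C/\eps$, independently of $u$, with $Ct_j^\beta\le\eps_0t_j^{2-s}$. Take $t_*=t_j/2$ and apply Lemma \ref{lem:small}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}\label{sub:pde}
With $C_1$ as in \eqref{Hbounds}, set
\[
H_n(x,z)=\min\{H(x,z),\,n-2C_1|z|^q\}.
\]
These Hamiltonians satisfy \eqref{Hbounds} with $2C_1$ in place of $C_1$. By Lemma \ref{lem:approx} there are Lipschitz functions $u_n\in\sW(\R^d)$ of sublinear growth, and a bounded sequence $\lambda_n$, such that
\begin{equation}\label{pden}
\sL u_n+H_n(x,\nabla u_n)=\lambda_n .
\end{equation}

\medskip\noindent\textit{Step 1 (uniform bounds).}
At a minimum point of $u_n+\jx$, or a maximum point of $u_n-\jx$, we have $|\nabla u_n|\le1$, and \eqref{pden} gives $\sL\jx\ge-C$. Since $\sL\jx\to-\infty$, all these points lie in a fixed ball. Let $x_n$ be such a minimum point, and normalize $u_n(x_n)=0$. Then $u_n\ge-|\cdot-x_n|$.

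Testing the infimum in $H$ with $a=-b(x)$, and using \eqref{Hbounds}, we find
\begin{equation}\label{local}
-C_R\le\Delta u_n\le C_R(1+|\nabla u_n|^q)\quad\text{on }B_R.
\end{equation}
By Lemma \ref{lem:abp}, $u_n\le1$ on a subset of $B_1(x_n)$ of measure at least $c$.

The invariant law $\mathfrak m$ of $\sL$ has a positive continuous density, and $\int\sL u_n\,d\mathfrak m=0$. Hence \eqref{pden} and \eqref{Hbounds} give $\int|\nabla u_n|\,d\mathfrak m\le C$. By Poincar\'e's inequality, $u_n$ is bounded in $L^1_{loc}$. By \eqref{local} and the mean value inequality, it is locally bounded above. The location of the maximum of $u_n-\jx$ now yields
\begin{equation}\label{linear}
|u_n|\le C+\jx .
\end{equation}

\medskip\noindent\textit{Step 2 (the singular set).}
By \eqref{local} and \eqref{linear}, $\Delta u_n$ is bounded in $L^1_{loc}$. Pass to a subsequence along which $\lambda_n\to\lambda$ and $1+|\Delta u_n|$ converges vaguely to a Radon measure $\nu$. Let $\sR$ be the open set of points having a neighborhood on which $\nabla u_n$ is bounded uniformly in $n$, and let $\Sigma=\R^d\setminus\sR$.

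Suppose that $\limsup_{t\to0}t^{-\sigma}\nu(B_t(x_0))<\infty$. Then there are $C$ and $M$ such that $u_n(x_0+x)+C|x|^2$ satisfies \eqref{twosided}, is bounded by $M$ on $B_2$, and, for each $t_*>0$, satisfies \eqref{density} for all large $n$. (The last condition needs checking only at finitely many dyadic radii.) So $x_0\in\sR$ by Proposition \ref{prop:eps}.

The set where the upper $\sigma$-density of a Radon measure is infinite is $\sH^\sigma$-null \cite[Theorem 6.9]{Mat}. Thus $\sH^\sigma(\Sigma)=0$ for each allowed $\sigma\ge0$. This gives the dimension bounds and $\sH^{d-1}(\Sigma)=0$; for $d=1$ the set $\Sigma$ is empty. A closed $\sH^{d-1}$-null set has connected complement.

\medskip\noindent\textit{Step 3 (the limit).}
By interior $W^{2,p}$ estimates, a further subsequence converges in $C^1_{loc}(\sR)$ to some $u\in\sW(\sR)$. On each compact subset of $\sR$ we have $H_n(x,\nabla u_n)=H(x,\nabla u_n)$ for large $n$. Hence $u$ solves \eqref{pde} in $\sR$, and it has linear growth by \eqref{linear}. \qed

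\section{Applications to control}\label{sec:control}

\subsection{Controlled processes}
Comparing $X$ with the uncontrolled diffusion $X^0$ driven by the same noise gives $|X_T-X^0_T|\le\int_0^Te^{-\delta(T-t)}|\alpha_t|dt$. Therefore
\begin{equation}\label{moment}
\|X_T\|_{L^s}\le C\jx+C\Big(\E\int_0^T|\alpha_t|^sdt\Big)^{1/s},\quad
\E\int_0^T|X_t|dt\le CT\jx+C\,\E\int_0^T|\alpha_t|dt .
\end{equation}
For use in Section \ref{sec:sharp}, the next two lemmas allow jumps:
\begin{equation}\label{jump}
X_t=x+\int_0^t\big(b(X_\tau)+\alpha_\tau\big)d\tau+W_t+K_t .
\end{equation}
Here $K$ is adapted, right-continuous and piecewise constant, with $K_0=0$ and total variation $|K|_T$ on $[0,T]$. Neither lemma uses \eqref{threshold}.

\begin{lem}\label{lem:occ}
If $g\ge0$ is Borel and vanishes outside $B_R$, then
\[
\E\int_0^Tg(X_t)dt\le C_R\|g\|_{L^{2d}}\Big(1+T+\E\int_0^T|\alpha_t|dt+\E|K|_T\Big).
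\]
\end{lem}
\begin{proof}
It suffices to treat smooth $g$. Solve $\frac12\Delta\psi=g$ in $B_{2R}$ with zero boundary values, so that $\|\psi\|_{C^1}\le C_R\|g\|_{L^{2d}}$. Apply It\^o's formula to $\zeta\psi$, where $\zeta\in C_c^\infty(B_{2R})$ equals $1$ on $B_R$.
\end{proof}

By mollification, this estimate extends It\^o's formula to Lipschitz functions in $\sW(\R^d)$.

\begin{lem}\label{lem:compact}
Let $X^n$ satisfy \eqref{jump} with control $\alpha_n(X^n_t)$, where $\alpha_n\to\beta$ a.e. Suppose that $\E|K^n|_T\to0$ and $\sup_n\E\int_0^T|\alpha_n(X_t^n)|^sdt<\infty$ for every $T$. Along a subsequence, and on a suitable probability space, $X^n\to X$ locally uniformly a.s., where $X$ is the state of an admissible control $\beta(X_t)$. Moreover, if $g_n\to g$ a.e., then
\begin{align}
&\E\int_0^T|g_n(X^n_t)-g(X_t)|dt\to0&&\text{if the $g_n$ are uniformly bounded},\label{conv}\\
&\E\int_0^Tg(X_t)dt\le\liminf_n\E\int_0^Tg_n(X_t^n)dt&&\text{if they are uniformly bounded below}.\label{lsc}
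\end{align}
\end{lem}
\begin{proof}
Since $s>1$, H\"older's and Gronwall's inequalities show that $(X^n-K^n,W^n)$ is tight in the space of continuous paths. Apply Skorokhod's theorem. The limit $W$ is a Brownian motion for the filtration of $(X,W)$, and the bound of Lemma \ref{lem:occ} passes to $X$.

On a large ball, approximate $g$ in $L^{2d}$ by continuous functions. Lemma \ref{lem:occ} then gives \eqref{conv}, and \eqref{lsc} follows by truncation. Finally, the $L^s$ bound and \eqref{conv} for truncations of $\alpha_n$ give $\alpha_n(X^n)\to\beta(X)$ in $L^1$. So we may pass to the limit in \eqref{jump}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)--(iv)}\hfill

\medskip\noindent\textit{Step 1 (lower bound).}
Take an admissible control with $J<\infty$. Then $\E\int_0^T|\alpha_t|^sdt=O(T)$, so $\E|X_T|=o(T)$ by \eqref{moment}. Since $H_n\le H$,
\[
e_n(x,a):=r(x,a)+a\cdot\nabla u_n(x)-H_n(x,\nabla u_n(x))\ge0 .
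\]
By It\^o's formula and \eqref{pden},
\begin{equation}\label{ito}
u_n(X_T)=u_n(x)+\int_0^T\big(\lambda_n-r+e_n\big)(X_t,\alpha_t)\,dt+\int_0^T\nabla u_n(X_t)\cdot dW_t .
\end{equation}
Consequently
\begin{equation}\label{gap}
0\le\limsup_{T\to\infty}\frac1T\E\int_0^Te_n(X_t,\alpha_t)dt\le J-\lambda_n,
\end{equation}
and so $J\ge\lambda$.

\medskip\noindent\textit{Step 2 (optimality of $\alpha^*$).}
Write $z=\nabla u_n(x)$. Set $\alpha_n(x)=\hat a(x,z)$ where $H_n(x,z)=H(x,z)$, and $\alpha_n(x)=-2C_1q|z|^{q-2}z$ elsewhere. Let $r_n(x)=H_n(x,z)-\alpha_n(x)\cdot z$. In the first case $r_n=r(x,\alpha_n)$, and in the second $r_n=n+c|\alpha_n|^s$. Thus $r_n\ge c|\alpha_n|^s-C$ everywhere. Also $\alpha_n\to\alpha^*$ and $r_n\to r(\cdot,\alpha^*)$ on $\sR$.

The feedback $\alpha_n$ is bounded, so it has a state process $X^n$ from $x$, and
\begin{equation}\label{exact}
\E\int_0^Tr_n(X^n_t)dt=\lambda_nT+u_n(x)-\E u_n(X^n_T).
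\end{equation}
By \eqref{linear} and \eqref{moment}, it follows first that $\E\int_0^T|\alpha_n(X_t^n)|^sdt\le C_x(1+T)$. It then follows that the right side of \eqref{exact} is at most $\lambda_nT+C_x(1+T)^{1/s}$. Lemma \ref{lem:compact} yields an admissible control $\alpha^*(X_t)$ with $J\le\lambda$. This proves (ii).

\medskip\noindent\textit{Step 3 (uniqueness and irreducibility).}
Take any optimal control, and let $\rho_T$ be the density of $\frac1T\int_0^T\mathrm{Law}(X_t)dt$. By Lemma \ref{lem:occ} and \eqref{moment}, the family $(\rho_T)_{T\ge1}$ is tight and uniformly integrable.

Let $e(x,a)=r(x,a)+a\cdot\nabla u-H(x,\nabla u)\ge0$. On a compact set $F\subset\sR$ we have $e_n\ge e-o(1)(1+|a|)$ uniformly. Letting $n\to\infty$ in \eqref{gap}, we get
\[
\frac1T\E\int_0^T1_F(X_t)\,e(X_t,\alpha_t)dt\to0 .
\]
By strict convexity, $\gamma_\eps(x)=\inf\{e(x,a):|a-\alpha^*(x)|\ge\eps\}$ is positive on $\sR$. Hence, for each $\eta>0$, the expected fraction of time during which $X_t\in F\cap\{\gamma_\eps\ge\eta\}$ and $|\alpha_t-\alpha^*(X_t)|\ge\eps$ tends to zero. The $\rho_T$-measure of the complement of $F\cap\{\gamma_\eps\ge\eta\}$ is uniformly small when $F$ is large and $\eta$ is small. This proves the first assertion of (iii).

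Let $\rho$ be a weak $L^1$ limit point of $\rho_T$ as $T\to\infty$. It is a probability density. It\^o's formula, the first assertion and the $L^s$ bound on $\alpha$ give
\[
\int(\sL\varphi+\alpha^*\cdot\nabla\varphi)\,\rho\,dx=0,\qquad\varphi\in C_c^\infty(\sR).
\]
A nonzero nonnegative solution of such an equation, with locally bounded drift on a connected open set, is continuous and strictly positive by Harnack's inequality \cite[Chapter 1]{BKRS}. Thus $\rho>0$ on $\sR$, which proves the second assertion.

For an optimal feedback $\beta$, the two assertions together show that $\{|\beta-\alpha^*|\ge\eps\}$ is Lebesgue null for every $\eps>0$.

\medskip\noindent\textit{Step 4 (the ergodic BSDE).}
Let $x\in\sR$, and let $X$ be the process from Step 2. By \eqref{conv}, \eqref{linear} and \eqref{moment}, we may assume that for a.e.\ $T$ we have $\E u_n(X_T^n)\to\E u(X_T)$, and $X_T\in\sR$ a.s. For such $T$, \eqref{exact} and \eqref{lsc} give
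\[
\E\int_0^Tr(X_t,\alpha_t)dt\le\lambda T+u(x)-\E u(X_T).
\]
Taking expectations in \eqref{ito}, we deduce that $\E\int_0^Te_n(X_t,\alpha_t)dt\to0$.

So the stochastic integrals in \eqref{ito} converge in $L^1$ at time $T$, hence uniformly on $[0,T]$ in probability. Their integrands are then Cauchy in $L^2(0,T)$ in probability, with limit $Z=\nabla u(X)$. Thus $u_n(X)$ converges to a continuous process $Y$ with $dY=(\lambda-r(X,\alpha))dt+Z\cdot dW$. Since $r(X,\alpha)=H(X,Z)-\alpha\cdot Z$, this is (iv). \qed

\section{Sharpness of the threshold}\label{sec:sharp}

Now let $d\ge4$ and $s<2-\frac1{d-2}$. We can then choose $\eta\in(0,1)$ with
\begin{equation}\label{eta}
(1-\eta)(q-1)>\frac{d-2}{d-3}.
\end{equation}
On the unit ball $B$, define
\[
\tau=1-|x|,\qquad h=\tau^\eta,\qquad\ell=\tau^{\frac{d-2}{d-3}} .
\]
At distance $\tau$ from the sphere, our valleys will have depth about $h$ and width about $\ell$.

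\subsection{A tree accumulating on the sphere}
Fix a large constant $A$, put $\tau_j=A2^{-j}$, and consider those $j$ with $\tau_j<1/2$. Divide the faces of $[-1,1]^d$ into dyadic cubes $Q$ of side $2^{-j}$, with centers $\xi_Q$ and parents $Q'$. Join $(\xi_Q,\tau_j)$ to $(\xi_{Q'},\tau_{j-1})$ by a segment, and map these segments into $B$ by $(\xi,\tau)\mapsto(1-\tau)\xi/|\xi|$. We call their images the edges of generation $j$. Let $\Gamma$ be the union of all edges, and let $\varrho=\operatorname{dist}(\cdot,\Gamma)$.

An edge of generation $j$ is a smooth curve of length $\asymp\tau_j$, and its tangent is within $C_d/A$ of the radial direction. Another edge either meets it at a common vertex, at an angle bounded below, or stays at distance at least $c\tau_j$. Here and below, constants may depend on $A$.

Let $\mu=\tau^{d-2+\eta}\,\sH^1|_\Gamma$. Each edge of generation $j$ has mass $\asymp\tau_j^{d-1+\eta}$. Summing over generations gives, for $x\in\bar B$,
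\begin{equation}\label{morrey}
\mu(B_R(x))\le CR^{d-1+\eta}\ \text{ for }R\ge\tfrac12\tau(x),\qquad
\int_{|x-y|\ge\tau(x)/2}\frac{\mu(dy)}{|x-y|^{d-1}}\le C .
\end{equation}
The Green function $\mathcal G$ of $-\Delta$ in $B$ satisfies $|\nabla_x\mathcal G|\le C|x-y|^{1-d}$ and $\mathcal G\le C\tau(x)|x-y|^{1-d}$. Set $U=\mathcal G\mu$ and $S=U/h$. Thus $S=\infty$ on $\Gamma$.

\begin{lem}\label{lem:tree}
If $A$ is large, then the following hold on $\{S\ge1\}\setminus\Gamma$ for small $\tau$:
\[
\varrho\le C\ell,\qquad S\asymp(\ell/\varrho)^{d-3},\qquad|\nabla U|\asymp U/\varrho,
\]
and $|p_1\nabla U+p_2\nabla h|\ge c\,(p_1|\nabla U|+p_2|\nabla h|)$ for all $p_1,p_2\ge0$.
\end{lem}
\begin{proof}
\textit{Step 1 (a model junction).}
Let $e,e_0,\dots,e_k$ be unit vectors with $|e_i-e|\le\theta$ and $1\le k\le2^{d-1}$. Let $U_0$ be the Newtonian potential of length measure on the half-lines $\R_+e_0,\R_-e_1,\dots,\R_-e_k$. It is finite off these half-lines because $d\ge4$. We claim that, if $\theta$ is small, $\nabla U_0$ is never a nonpositive multiple of $e$.

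By homogeneity, $x\cdot\nabla U_0=(3-d)U_0<0$. So a counterexample $x$ has $x\cdot e>0$, and we may take $|x|=1$. Suppose that counterexamples exist as $\theta\to0$ and converge to $\bar x$.
\begin{itemize}
\item If $\bar x\ne e$, then the gradients converge to that of a positive measure on $\R e$, evaluated off this line. Its component orthogonal to $e$ is nonzero.
\item If $\bar x=e$, then the half-line $\R_+e_0$ dominates, and the gradient becomes orthogonal to $e$.
\end{itemize}
Both cases are contradictory, which proves the claim. Choose $A$ so that $C_d/A\le\theta$.

\medskip\noindent\textit{Step 2 (blow-up).}
By \eqref{morrey}, near $x$ the function $U$ is the Newtonian potential of $\mu$ restricted to $B_{\tau/2}(x)$, up to an error of size $O(\tau)$ with bounded gradient. This ball meets boundedly many edges, and $\tau^{d-2+\eta}=h\ell^{d-3}$. So $S\le C(\ell/\varrho)^{d-3}+C\tau^{1-\eta}$. Hence $S\ge1$ forces $\varrho\le C\ell$, which is $o(\tau)$.

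Take any sequence $x_i\in\{S\ge1\}\setminus\Gamma$ approaching the sphere, and write $\varrho_i,h_i,\ell_i$ for the values at $x_i$. Along a subsequence, $-x_i/|x_i|\to e$, and $(\Gamma-x_i)/\varrho_i$ converges to a translate of a model junction at distance $1$ from the origin. A full line is the case $k=1$, $e_1=e_0$. Moreover
\[
h_i^{-1}(\varrho_i/\ell_i)^{d-3}\,U(x_i+\varrho_i\,\cdot)
\]
converges in $C^1$ near the origin to the potential of this junction. Indeed, the error above is negligible, and the parts of the nearby edges at distance more than $R\varrho_i$ contribute $O(R^{3-d})$. Since $e$ is the limiting direction of $\nabla h(x_i)$, Step 1 shows that none of the asserted bounds can fail along such a sequence.
\end{proof}

\subsection{Construction of the cost}
Choose a smooth concave function $\Theta$ with $\Theta(S)=S$ on $[0,1]$ and $\Theta'(S)=e^{-S}$ for $S\ge2$. Then $|\Theta''|\le C\Theta'$ and $1<\Theta(\infty)<3$. Define
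\[
w=h\,\Theta(U/h),\qquad\nu=-\Delta w .
\]
Thus $0\le w\le3h$, and $w\ge h$ on $\Gamma$. For small $\tau$ the function $w$ is smooth, also across $\Gamma$, because $e^{-S}$ vanishes there to infinite order.

\begin{lem}\label{lem:w}
For small $\tau$ we have $\nu\ge0$, and $\nu=0$ on $\{S\le1\}$. On $\{S\ge1\}$,
\[
|\nabla w|\ge c\,h/\tau,\qquad\nu\le Ch/\ell^2,\qquad\nu/|\nabla w|^q\to0\ \text{ uniformly as }\tau\to0 .
\]
\end{lem}
\begin{proof}
Off $\Gamma$ the function $U$ is harmonic, and so
\[
\nabla w=\Theta'\nabla U+(\Theta-S\Theta')\nabla h,\qquad
\nu=\frac{|\Theta''|}h|\nabla U-S\nabla h|^2-(\Theta-S\Theta')\Delta h .
\]
Here $\Theta-S\Theta'\ge0$ and $0<-\Delta h\le Ch/\tau^2$. This gives the first two assertions.

For $S\ge1$, concavity gives $\Theta'+(\Theta-S\Theta')\ge1$. Lemma \ref{lem:tree} gives $S|\nabla h|\le|\nabla U|\le CS^2h/\ell$. Therefore
\[
|\nabla w|\ge c\big(\Theta'|\nabla U|+h/\tau\big),\qquad
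\nu\le C\Theta'|\nabla U|^2/h+Ch/\tau^2\le Ch/\ell^2 .
\]
If $S\le\log^2\tau$, then $\Theta'|\nabla U|^2/h\le C|\nabla w|\,\ell^{-1}\log^4\tau$. If $S>\log^2\tau$, this term is at most $Ce^{-S}S^4/\ell^2\le C$. Hence
\[
\nu/|\nabla w|^q\le C\ell^{-1}(\tau/h)^{q-1}\log^4\tau,
\]
which tends to zero by \eqref{eta}. The bounds extend to $\Gamma$ by continuity.
\end{proof}

Fix $\bar\tau>0$ so small that these estimates hold for $\tau<3\bar\tau$. Choose a positive continuous function $\phi$ on $\R^d$, smooth off $\partial B$, such that
\begin{itemize}
\item $\phi=1+w$ for $0<\tau<2\bar\tau$;
\item $\phi=1-\Lambda(1-|x|^{2-d})$ just outside $\partial B$, and $\phi=1$ for $|x|\ge2$.
\end{itemize}
The constant $\Lambda$ is chosen below and depends only on $\phi|_B$. Put $u=-\log\phi$.

For $0<\tau\le\bar\tau$, let $\kappa=\nu/(2\phi|\nabla u|^q)$ on $\{S\ge1\}$, and $\kappa=0$ elsewhere. By Lemma \ref{lem:w}, $\kappa$ extends to a nonnegative continuous function on $\R^d$ which vanishes outside $\{0<\tau<2\bar\tau\}$. Write $P_x(z)=\frac12|z|^2+\kappa(x)|z|^q$, and define
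\[
V=P_x(\nabla u)-\tfrac12\Delta u\quad\text{off }\partial B.
\]
Since $\frac12\Delta u=\frac12|\nabla u|^2-\Delta\phi/(2\phi)$, the function $V$ vanishes near $\partial B$ and outside $B_2$. So it is continuous and bounded.

To obtain two balls, add to each of $u,\kappa,V$ its translate by $(5,0,\dots,0)$. The two copies have disjoint supports and are treated identically, so we argue near $B$. Let $\tilde b$ be bounded and continuous, with $\tilde b=b$ on $B_{10}$. With $P_x^*\ge0$ the Legendre transform of $P_x$, define
\[
r(x,a)=V(x)+P_x^*\big(a+\tilde b(x)\big).
\]
This cost is continuous and strictly convex in $a$, and $c|a|^s-C\le r\le C(1+|a|^2)$. Its Hamiltonian is \eqref{Hex}, and
\begin{equation}\label{exeq}
\sL u+H(x,\nabla u)=0\quad\text{off the two spheres.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp}}\hfill

\medskip\noindent\textit{Step 1 (a trapped process with $J\le0$).}
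Let $x\in B$ and $\alpha^*=\hat a(\cdot,\nabla u)$. Choose $\theta$ with $3\theta^\eta=1/2$. For large $j$, run the state from $x$ with feedback $\alpha^*$. Whenever it reaches $\{\tau=\theta\tau_j\}$, let it jump to a nearest vertex of $\Gamma$ on $\{\tau=\tau_j\}$. The feedback is bounded on $\{\tau\ge\theta\tau_j\}$, so this defines a process $X^j$ of the form \eqref{jump} which stays in $B$.

Each jump has length at most $C\tau_j$. It raises $w$ from at most $\tau_j^\eta/2$ to at least $\tau_j^\eta$, and so lowers $u$ by at least $c\tau_j^\eta$. If $N_T$ counts the jumps, then It\^o's formula and \eqref{exeq} give
\[
\E\int_0^Tr\big(X^j_t,\alpha^*(X^j_t)\big)dt+c\tau_j^\eta\,\E N_T\le2\|u\|_\infty .
\]
Hence $\E|K^j|_T\le C(1+T)\tau_j^{1-\eta}\to0$. Lemma \ref{lem:compact} yields an admissible control $\alpha^*(X_t)$ whose state stays in $\bar B$, and which has $J\le0$.

It remains to prove that $J\ge0$ for every admissible control. Since $u$ is not Lipschitz, this requires an approximation.

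\medskip\noindent\textit{Step 2 (Lipschitz approximations).}
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi_n=\chi(n\tau)^d$. In $B$ we have $\phi=1+\mathcal G(-\Delta\phi)$, because $\phi=1$ on $\partial B$ and $\phi$ is superharmonic near $\partial B$. Define
\[
\phi_n=1+\mathcal G(-\chi_n\Delta\phi)\ \text{ in }B,\qquad\phi_n=\phi\ \text{ outside }B,\qquad u_n=-\log\phi_n,
\]
and do the same in the second ball. For large $n$ the sequence $\phi_n$ increases to $\phi$. The convergence is uniform by Dini's theorem, and holds in $C^2_{loc}(B)$ because $\phi-\phi_n$ is harmonic on $\{\tau>2/n\}$. Each $\phi_n$ is smooth in $\bar B$.

By Lemmas \ref{lem:tree} and \ref{lem:w}, $\nu\le Ch\ell^{-2}1_{\{\varrho\le C\ell\}}$. Thus the measure $|\Delta\phi|\,dx$ on $B$ also satisfies \eqref{morrey}, and for $\tau(x)<\bar\tau$,
\begin{equation}\label{nearnu}
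\int_{B_{\tau/2}(x)}|x-y|^{2-d}\nu(y)\,dy\le Ch(x).
\end{equation}
By \eqref{morrey}, the inner gradient of $\phi_n$ on $\partial B$ is bounded uniformly in $n$. Choose $\Lambda$ larger than this bound. Then the singular part of $\Delta u_n$, which lives on the spheres, is nonnegative.

For $0<\tau(x)<\bar\tau$ we have
\[
\nabla\phi_n(x)-\chi_n(x)\nabla\phi(x)=-\int_B\nabla_x\mathcal G(x,y)\big(\chi_n(y)-\chi_n(x)\big)\Delta\phi(y)\,dy .
\]
The part of the integral over $|x-y|\ge\tau/2$ is bounded, by \eqref{morrey}. For $|x-y|<\tau/2$,
\[
|\chi_n(y)-\chi_n(x)|\le C\chi_n(x)^{1/2}\frac{|x-y|}\tau+C\frac{|x-y|^d}{\tau^d}.
\]
By \eqref{nearnu} and \eqref{morrey}, the remaining part is therefore at most $C\chi_n^{1/2}h/\tau+C$. Where $\kappa>0$ we have $h/\tau\le C|\nabla\phi|$, and so $|\nabla\phi_n|\le C\chi_n^{1/2}|\nabla\phi|+C$. It follows that $\kappa|\nabla u_n|^q\le C\chi_n\nu+C$. Hence, for some $c\in(0,1)$ independent of $n$,
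\begin{equation}\label{sub}
\tfrac12\Delta u_n=\tfrac12|\nabla u_n|^2+\frac{\chi_n\nu}{2\phi_n}\ge c\,P_x(\nabla u_n)-C\quad\text{on }\{0<\tau<\bar\tau\}.
\end{equation}

Off the spheres, set $f_n(x,a)=\sL u_n+a\cdot\nabla u_n+r(x,a)$. Young's inequality gives $p\cdot z\ge-c^{-1}P^*_x(p)-cP_x(z)$. Together with \eqref{sub}, and the $C^2$ convergence elsewhere, this shows that
\begin{equation}\label{dom}
f_n\ge-C(1+|r|)\quad\text{uniformly in }n .
\end{equation}
By \eqref{exeq}, we also have $\lim_nf_n\ge0$ pointwise off the spheres.

\medskip\noindent\textit{Step 3 (every control has $J\ge0$).}
Take an admissible control with $J<\infty$. The measures $\frac1T\int_0^T\mathrm{Law}(X_t,\alpha_t)dt$ are tight by \eqref{moment}. Let $\pi$ be a limit point as $T\to\infty$. Since $r$ is continuous and bounded below, $\int r\,d\pi\le J$. The first marginal of $\pi$ is absolutely continuous by Lemma \ref{lem:occ}. It\^o's formula and the $L^s$ bound on $\alpha$ give
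\[
\int(\sL\varphi+a\cdot\nabla\varphi)\,d\pi=0,\qquad\varphi\in C_c^\infty(\R^d).
\]
Apply this to mollifications of $u_n$, and discard the nonnegative singular part of $\Delta u_n$. By dominated convergence, $\int r\,d\pi\ge\int f_n\,d\pi$. Fatou's lemma and \eqref{dom} now give $J\ge\int r\,d\pi\ge0$.

So the control from Step 1 is optimal, and the same construction works in the second ball. \qed

\appendix
\section{The approximating equations}

The following estimate is a standard use of the Ishii--Lions method \cite{IL}. It is the analytic counterpart of the coupling argument in \cite{DHT}.

\begin{lem}\label{lem:approx}
For each $n\ge1$, equation \eqref{pden} has a solution with $|\lambda_n|\le C_1$ and $u_n\in\sW(\R^d)$ Lipschitz and of at most logarithmic growth.
\end{lem}
\begin{proof}
The function $k=H_n+2C_1|z|^q$ equals $n$ for large $|z|$. So it is bounded, and Lipschitz in $z$. For $N\ge1$, put $g_N(z)=-2C_1(|z|\wedge N)^q$. For $\rho>0$, the equation
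\[
\sL v+g_N(\nabla v)+k(x,\nabla v)=\rho v
\]
has a solution $v\in\sW(\R^d)$ with $|\rho v|\le C_1$. One obtains it by solving Dirichlet problems on balls with Schauder's fixed point theorem, and passing to the limit using the maximum principle and interior estimates.

Let $K=\|k\|_\infty+1$, and define $\omega$ by $\omega(0)=0$ and
\[
\omega'(t)=Ke^{\delta t^2/4}\int_t^\infty e^{-\delta y^2/4}dy\asymp\frac{K}{1+t}.
\]
Then $2\omega''-\delta t\omega'=-2K$. Suppose that $v(x)-v(y)-\omega(|x-y|)-\eps\jx$ takes a positive value. Its maximum is then attained at some $x\ne y$, where $|\nabla v(x)-\nabla v(y)|\le\eps$. By \eqref{doubling} and dissipativity,
\[
\sL v(x)-\sL v(y)\le-2K+C\eps .
\]
The equation, on the other hand, gives $\sL v(x)-\sL v(y)\ge-2\|k\|_\infty-C_N\eps$. This is a contradiction for small $\eps$.

Hence $|v(x)-v(y)|\le\omega(|x-y|)$, uniformly in $N$ and $\rho$. For large $N$ the truncation is therefore inactive. By interior estimates, a subsequence of $(v-v(0),\rho v(0))$ converges as $\rho\to0$ to the required pair $(u_n,\lambda_n)$.
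\end{proof}

\end{document}
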